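# Distance and routing labeling schemes for hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An additive distance labeling scheme gives each vertex of a graph a short label, so that two labels determine the distance between their vertices up to a small additive error. For $\delta$-hyperbolic graphs on $n$ vertices, Gavoille and Ly showed in 2005 that labels of $O(\log^2 n)$ bits allow an error of $O(\delta\log n)$, and that labels of polylogarithmic size force an error of $\Omega(\log\log n)$. We close this exponential gap. Our scheme has labels of $O(\log^2 n)$ bits, constant decoding time, and error $(2+o(1))\,\delta\log_2\log_2 n$. For every fixed $\delta\ge 1$, we also show that polylogarithmic labels force an error of $(2\delta-1-o(1))\log_2\log_2 n$. The same construction gives a routing scheme with additive error $O(\delta\log\log n)$.

## 1. Introduction

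A labeling scheme distributes the description of a network among its nodes. A query about two nodes must be answered from their two labels alone. Trees admit exact distance labels of $O(\log^2 n)$ bits [16], whereas general graphs need $\Omega(n)$ bits [11]. It is therefore natural to ask how much of the result for trees survives in graphs that only resemble trees.

The standard measure of this resemblance is Gromov's hyperbolicity [12]. A graph is *$\delta$-hyperbolic* if, for any four vertices $u,v,w,x$, the two largest of the sums
$$d(u,v)+d(w,x),\qquad d(u,w)+d(v,x),\qquad d(u,x)+d(v,w)$$
differ by at most $2\delta$. Trees are $0$-hyperbolic, and many communication and social networks have small hyperbolicity. Gavoille and Ly [10] gave labels of $O(\log^2 n)$ bits with additive error $O(\delta\log n)$. They also proved that polylogarithmic labels require error $\Omega(\log\log n)$ on graphs of bounded hyperbolicity. To our knowledge, neither bound on the error has been improved since. We show that the right order is $\delta\log\log n$.

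Our starting point is the scheme of Chepoi, Labourel, and Ratel [6] for cube-free median graphs. They split the graph into the fibers of the star of a centroid, each of which holds at most half of the vertices, and they recurse in the fibers. A vertex stores its distances to its $O(\log n)$ centroids. The decoder finds the first level at which two vertices stop sharing a fiber. Apart from pairs in nearby fibers, which are treated on boundary trees, a shortest path then passes through the centroid.

We keep this plan. In a hyperbolic graph, however, fibers overlap and their boundaries have no useful structure. We compensate by enlarging the star of a centroid to a ball of radius $t$. A pair whose shortest paths come close to this ball is *separated*, and its distance is known up to about $2t$. The other pairs are *attached*. The main point is that a chain of about $2^{t/\delta}$ attached pairs still lies in a single fiber. For $t\approx\delta\log\log n$, this leaves enough room to cut the graph into clusters, each inside a fiber, while keeping a constant fraction of the vertices away from all cuts.

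After $O(\log n)$ repetitions every vertex has avoided the cuts once. The centroids of a vertex are the same in all repetitions, so their distances are stored only once and each repetition costs $O(\log n)$ bits.

Throughout, logarithms are binary, $n\ge16$, and $2\delta$ is a positive integer.

**Theorem 1.1.** *For every integer $k\ge1$, the $\delta$-hyperbolic graphs on $n$ vertices have a distance labeling scheme with labels of $O(n^{1/k}\log^2n)$ bits and additive error $2\delta\log(k\log\log n)+O(\delta)$. The labels are built deterministically in polynomial time and decoded in constant time. For $k=\lceil\log n\rceil$, the labels have $O(\log^2n)$ bits and the error is*
$$2\delta\log\log n+2\delta\log\log\log n+O(\delta).$$

**Theorem 1.2.** *The $\delta$-hyperbolic graphs on $n$ vertices have a routing labeling scheme with labels of $O(\delta\log^3n)$ bits, headers of $O(\delta\log n+\log^2n)$ bits, and additive error $(2+o(1))\,\delta\log\log n$.*

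**Theorem 1.3.** *Let $1\le\delta\le n^{1/10}$ and $\ell\ge1$. Every distance labeling scheme for the $\delta$-hyperbolic graphs on $n$ vertices with labels of at most $\ell$ bits has additive error at least*
$$(2\delta-1)\log\frac{\log n}{\log 2\ell}-O(\delta).$$

Thus, for fixed $\delta\ge1$, the best error achievable with polylogarithmic labels lies between $(2\delta-1-o(1))\log\log n$ and $(2\delta+o(1))\log\log n$. The label size $O(\log^2n)$ is also optimal, as we recall in Section 3.1.

## 2. Preliminaries

### 2.1. Basic notions

Graphs are finite, connected, and unweighted. We fix a $\delta$-hyperbolic graph $G=(V,E)$ on $n$ vertices, a root $o$, and a breadth-first search tree $T$ rooted at $o$. The *depth* of $u$ is $h(u)=d(o,u)$. For an integer $0\le j\le h(u)$, we write $u[j]$ for the ancestor of $u$ of depth $j$ in $T$.

The *Gromov product* of $u$ and $v$ is
$$(u|v)=\tfrac12\bigl(h(u)+h(v)-d(u,v)\bigr).$$
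It is a multiple of $\frac12$. It satisfies $0\le(u|v)\le\min\{h(u),h(v)\}$ and $(u|u)=h(u)$. In a tree, it is the depth of the nearest common ancestor. The definition of hyperbolicity, applied to $u,v,w,o$, gives
$$(u|v)\ge\min\{(u|w),(w|v)\}-\delta. \tag{1}$$

The next two lemmas are classical [12]. Their proofs are in the appendix.

**Lemma 1.** *Let $a\ge0$ be an integer and let $x_0,\dots,x_p$ be vertices, with $1\le p\le2^a$. Then $(x_0|x_p)\ge\min_j(x_{j-1}|x_j)-a\delta$.*

**Lemma 2.** *If $j$ is an integer with $0\le j\le(u|z)$, then $d(u[j],z[j])\le4\delta$.*

### 2.2. Distance and routing labeling schemes

A *distance labeling scheme with additive error $r$* assigns a binary label to each vertex of each graph in a class. A fixed decoder, given only the labels of $u$ and $v$, returns a number between $d(u,v)$ and $d(u,v)+r$. Decoding time is measured on a word RAM with words of $\Omega(\log n)$ bits. We allow the instructions that locate the first nonzero bit of a word and count its nonzero bits.

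For routing, the edges at each vertex carry distinct port numbers in $\{1,\dots,n\}$, which we do not choose. In a *routing labeling scheme*, the source $u$ computes a header from its own label and the label of the target $v$. Each vertex visited by the message uses its label and the header to select a port and update the header. The scheme has *additive error $r$* if the message reaches $v$ in at most $d(u,v)+r$ steps.

## 3. Related work

### 3.1. Distance and routing labeling schemes

Peleg [16] obtained labels for trees by recursive splitting at centroids. His bound of $O(\log^2n)$ bits is tight [11]. It stays tight for additive error $r\le\sqrt n$, since replacing every edge of a tree by a path of length $r+1$ turns approximate answers into exact ones.

The method of centroids, stars, and fibers [6] was later used for approximate labels in $K_4$-free bridged graphs [7], and for centers in cube-free median graphs [4]. Bergé, Ducoffe, and Habib [2] gave a near-linear distance oracle for all median graphs.

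For arbitrary metrics, Thorup and Zwick [19] obtain stretch $2k-1$ with labels of $\tilde O(n^{1/k})$ bits. Mendel and Naor [14] obtain stretch $O(k)$ from a sequence of trees, each of which is accurate for a large fraction of the remaining points. Our repetitions follow their pattern. Our stopping rule for growing clusters is of the kind introduced by Seymour [17].

### 3.2. Hyperbolic graphs

Gromov [12] showed that a $\delta$-hyperbolic metric on $n$ points is within $O(\delta\log n)$ of a tree metric. This is the source of the error in [10].

Chepoi, Dragan, Estellon, Habib, Vaxès, and Xiang [5] constructed an approximating tree in linear time. They obtained distance labels of $O(\log^2n)$ bits, routing labels of $O(\delta\log^2n)$ bits, and spanners with $O(\delta n)$ edges, all with additive error $O(\delta\log n)$. Krauthgamer and Lee [13] treat hyperbolic spaces of bounded dimension. We make no assumption on dimension or degrees.

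It is classical that (1) makes $2^{-(u|v)/\delta}$, for $u\ne v$, comparable to a metric, called a visual metric. One can run the schemes of [14, 19] on this metric. This also leads to a doubly logarithmic error, although we have not found the observation in the literature. It does not give Theorem 1.1: the decoder of [19] does not run in constant time, and labeling the $O(\log n)$ trees of [14] separately costs $O(\log^3n)$ bits. The centroids let a single list of distances serve all the trees.

The lower bound of [10] builds a hyperbolic graph over a graph of large girth. We follow that idea, using cones of curvature $-1$ to obtain a nearly sharp dependence on $\delta$.

## 4. Fibers in hyperbolic graphs

### 4.1. Centroids and fibers

Let $L=\lfloor\log n\rfloor+1$, and put $q_i=2^{L-i}$ for $0\le i\le L$. Thus $q_0>n\ge q_1$ and $q_L=1$.

For a vertex $u$ and a *level* $1\le i\le L$, let $\lambda_i(u)$ be the $q_i$-th largest of the $n$ numbers $(u|y)$, $y\in V$, counted with multiplicity. In particular, $\lambda_L(u)=h(u)$. We also put $\lambda_0(u)=-\infty$. Define
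$$F_i(u)=\{y:(u|y)>\lambda_i(u)\},\qquad K_i(u)=\{y:(u|y)\ge\lambda_i(u)\}.$$
By definition,
$$|F_i(u)|<q_i\quad(0\le i\le L),\qquad |K_i(u)|\ge q_i\quad(1\le i\le L). \tag{2}$$

For $i\ge1$, we call $u[\lfloor\lambda_i(u)\rfloor]$ the *centroid* of $u$ at level $i$. We call $F_i(u)$ the *fiber* of $u$ at level $i$. In a tree, this centroid is the lowest ancestor of $u$ with at least $q_i$ descendants. If it differs from $u$, then $F_i(u)$ is the branch below it that contains $u$. As in [6], the bound on the size of a fiber halves from each level to the next.

The first property we need is that the centroid does not move much deeper when we pass to a vertex well inside the fiber.

**Lemma 3.** *Let $i\ge1$. If $(u|x)>\lambda_i(x)+\delta$, then $\lambda_i(u)\le\lambda_i(x)+\delta$.*

*Proof.* Let $y$ satisfy $(u|y)>\lambda_i(x)+\delta$. By (1),
$$(x|y)\ge\min\{(x|u),(u|y)\}-\delta>\lambda_i(x),$$
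so $y\in F_i(x)$. By (2), there are fewer than $q_i$ such vertices $y$. Hence the $q_i$-th largest value of $(u|y)$ is at most $\lambda_i(x)+\delta$. ∎

### 4.2. Classification of pairs of vertices

Fix an integer $k\ge1$ and put
$$J=\lceil2k\ln(L+1)\rceil,\qquad a=\lceil\log 4J\rceil,\qquad t=(a+2)\delta.$$
Then $t=\delta\log(k\log\log n)+O(\delta)$. Write $\mu_i(u,v)=\min\{\lambda_i(u),\lambda_i(v)\}$.

Two distinct vertices $u,v$ are

- *separated* at level $i\ge1$ if $(u|v)\le\mu_i(u,v)+t$;
- *attached* at level $i\ge1$ if they are not separated;
- *roommates* at level $i\ge0$ if $(u|v)>\max\{\lambda_i(u),\lambda_i(v)\}+\delta$.

The words "separated" and "roommates" are borrowed from [6]. Roommates lie in each other's fibers, with a margin of $\delta$. Any two distinct vertices are roommates at level $0$. Let $\Gamma_i$ be the graph on $V$ whose edges are the pairs attached at level $i$. Since $(u|v)\le\mu_L(u,v)$, the graph $\Gamma_L$ has no edges.

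The next lemma is where halving is used.

**Lemma 4.** *Let $1\le i\le L$. If $u$ and $v$ are roommates at level $i-1$, then $(u|v)\ge\mu_i(u,v)-\delta$.*

*Proof.* Suppose that $\mu_i(u,v)>(u|v)+\delta$. A vertex in both $K_i(u)$ and $K_i(v)$ would give $(u|v)\ge\mu_i(u,v)-\delta$ by (1). So these two sets are disjoint, and by (2) their union has at least $2q_i=q_{i-1}$ vertices.

If $y\in K_i(u)$, then
$$(u|y)\ge\lambda_i(u)>(u|v)>\lambda_{i-1}(u).$$
If $y\in K_i(v)$, then $(v|y)\ge\lambda_i(v)>(u|v)$, and (1) gives
$$(u|y)\ge(u|v)-\delta>\lambda_{i-1}(u).$$
Thus the union is contained in $F_{i-1}(u)$. This contradicts (2). ∎

We deduce the distance formula used by the decoder.

**Lemma 5.** *Let $u,v$ be roommates at level $i-1$ and separated at level $i$. Then*
$$D_i(u,v):=h(u)+h(v)-2\mu_i(u,v)+2\delta$$
*satisfies $d(u,v)\le D_i(u,v)\le d(u,v)+2t+2\delta$.*

*Proof.* By the definition of the product,
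$$D_i(u,v)-d(u,v)=2\bigl((u|v)-\mu_i(u,v)+\delta\bigr).$$
This is nonnegative by Lemma 4. It is at most $2t+2\delta$ because $u$ and $v$ are separated. ∎

Being roommates is not a transitive relation. The following lemma is our substitute for transitivity.

**Lemma 6.** *Let $i\ge1$, and let $S$ induce a connected subgraph of $\Gamma_i$ of diameter at most $2^a$. Then any two distinct vertices of $S$ are roommates at level $i$.*

*Proof.* Choose $x\in S$ minimizing $\lambda_i$, and put $m=\lambda_i(x)$. Every edge $yz$ of $\Gamma_i[S]$ satisfies $(y|z)>m+t$. By Lemma 1, any two distinct vertices $u,v\in S$ satisfy
$$(u|v)>m+t-a\delta=m+2\delta.$$
Apply this with $v=x$. Lemma 3 then gives $\lambda_i(u)\le m+\delta$ for all $u\in S\setminus\{x\}$, and the same bound clearly holds for $x$. Hence $(u|v)>\max\{\lambda_i(u),\lambda_i(v)\}+\delta$ for all distinct $u,v\in S$. ∎

## 5. Partitions into clusters

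Given a nonempty set $U\subseteq V$, we construct nested partitions $\mathcal P_0,\dots,\mathcal P_L$ of $U$. We call them a *hierarchy*, and their parts *clusters*. Initially $\mathcal P_0=\{U\}$ and all vertices of $U$ are marked *safe*. The partition $\mathcal P_i$ is obtained by applying the following procedure to every $S\in\mathcal P_{i-1}$. Here $\beta=1/(2k)$.

**Algorithm 1:** Split$(S,i)$

1. Let $w$ be the number of safe vertices of $S$, and put $R:=S$.
2. While $R$ contains a safe vertex, choose such a vertex $x$ and do the following.
   - Let $B_p$ be the ball of radius $p$ around $x$ in $\Gamma_i[R]$. Let $b_j$ be the number of safe vertices in $B_{2j}$.
   - Take the least $j\ge0$ such that
   $$b_j^{\,1-\beta}\ge(2w)^{-\beta}\,b_{j+1}. \tag{3}$$
   - Make $B_{2j+1}$ a cluster of $\mathcal P_i$ and delete it from $R$.
   - Mark all vertices of $B_{2j+2}\setminus B_{2j}$ as unsafe.
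3. Make each vertex left in $R$ a singleton cluster of $\mathcal P_i$.

An unsafe vertex stays unsafe for the rest of the construction of this hierarchy.

**Lemma 7.** *In Step 2, inequality (3) holds for some $j<J$.*

*Proof.* Put $\varphi_j=\log(2w/b_j)$. Since $1\le b_j\le w\le n<2^L$, we have $1\le\varphi_j<L+1$. Inequality (3) is equivalent to $\varphi_{j+1}\ge(1-\beta)\varphi_j$. If it failed for every $j<J$, we would have
$$\varphi_J<(1-\beta)^J(L+1)\le e^{-\beta J}(L+1)\le1,$$
a contradiction. ∎

**Lemma 8.** *The hierarchy has the following properties.*

1. *Any two distinct vertices in a cluster of $\mathcal P_i$ are roommates at level $i$. The clusters of $\mathcal P_L$ are singletons.*
2. *Let $u$ be safe at the end of the construction, and let $v\in U\setminus\{u\}$. If $i$ is the first level at which $u$ and $v$ belong to different clusters, then they are separated at level $i$.*
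3. *At least $|U|/(2n^{1/k})$ vertices are safe at the end.*

*Proof.* (1) The claim is trivial for $i=0$. For $i\ge1$, Lemma 7 shows that each cluster induces a connected subgraph of $\Gamma_i$ of radius at most $2J-1$. Its diameter is less than $4J\le2^a$, so Lemma 6 applies. The second assertion holds because $\Gamma_L$ has no edges.

(2) Suppose that $uv$ is an edge of $\Gamma_i$. Let $S\in\mathcal P_{i-1}$ contain $u$ and $v$. Consider the first iteration of Step 2 in Split$(S,i)$ that deletes one of them from $R$. Such an iteration exists because $u$ is safe.

At the start of this iteration both vertices are in $R$, and one of them is in $B_{2j+1}$. Hence both are in $B_{2j+2}$. Since $u$ stays safe, it belongs to $B_{2j}$. Therefore $v\in B_{2j+1}$, and $u,v$ are put in the same cluster. This contradicts the choice of $i$.

(3) For a cluster $C$, let $w(C)$ be its number of safe vertices just after it is created. Consider Split$(S,i)$, where $w=w(S)>0$. An iteration of Step 2 creates a cluster $C$ with $w(C)=b_j$. It also decreases the number of safe vertices of $R$ by exactly $b_{j+1}$. So the numbers $b_{j+1}$ sum to $w$ over all iterations. Summing (3) gives
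$$\sum_{C\in\mathcal P_i,\ C\subseteq S}w(C)^{1-\beta}\ \ge\ (2w)^{-\beta}w\ =\ 2^{-\beta}w(S)^{1-\beta}.$$
The inequality between the two outer terms is trivial when $w(S)=0$. By induction on the level,
$$\sum_{C\in\mathcal P_L}w(C)^{1-\beta}\ \ge\ 2^{-\beta L}|U|^{1-\beta}.$$
The left side is the final number of safe vertices, because the clusters of $\mathcal P_L$ are singletons. Since $2^L\le2n$ and $|U|\le n$, the right side is at least $|U|(2n^2)^{-\beta}\ge|U|/(2n^{1/k})$. ∎

## 6. Distance labeling scheme for hyperbolic graphs

### 6.1. Encoding

The encoding proceeds in *rounds*. Put $U_1=V$. In round $s$, we build the hierarchy of $U_s$, and we let $U_{s+1}$ be the set of vertices of $U_s$ that end up unsafe. We stop when this set is empty. The *home round* $s(u)$ of $u$ is the round at the end of which $u$ is safe. By Lemma 8(3), there are $O(n^{1/k}\log n)$ rounds.

Within a round, we describe the clusters containing a vertex by size-dependent codes, as is done for nearest common ancestors in [1]. Order the subclusters of each cluster by nonincreasing size. Let $u=u_{\phantom{.}}$ lie in the clusters $S_0\supseteq\dots\supseteq S_L$, and let $p_i$ be the rank of $S_i$ among the subclusters of $S_{i-1}$. Then $p_i\le|S_{i-1}|/|S_i|$, and hence $p_1\cdots p_L\le n$.

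Encode $p_i$ by $\lfloor\log p_i\rfloor$ zeros followed by its binary expansion. This code is prefix-free. The concatenation of the $L$ codewords has at most $2\log n+L<3L$ bits. We pad it with zeros to length $3L$ and call the result $\mathrm{code}_s(u)$. A second string $\mathrm{mark}_s(u)$, of the same length, has a one at the first position of each codeword and zeros elsewhere.

The label of $u$ consists of the following fields, each of fixed width:

1. the numbers $L$, $2\delta$, and $s(u)$;
2. the numbers $2\lambda_1(u),\dots,2\lambda_L(u)$, the last of which is $2h(u)$;
3. the strings $\mathrm{code}_s(u)$ and $\mathrm{mark}_s(u)$ for $1\le s\le s(u)$.

### 6.2. Distance queries

**Algorithm 2:** Distance(label of $u$, label of $v$)

1. Put $s:=\min\{s(u),s(v)\}$.
2. If $\mathrm{code}_s(u)=\mathrm{code}_s(v)$, return $0$.
3. Find the first position $p$ at which these two strings differ.
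4. Let $i$ be the number of ones among the first $p$ bits of $\mathrm{mark}_s(u)$.
5. Return $D_i(u,v)=h(u)+h(v)-2\min\{\lambda_i(u),\lambda_i(v)\}+2\delta$.

### 6.3. Size, complexity, and correctness

*Proof of Theorem 1.1.* Both $u$ and $v$ belong to $U_s$. The clusters of $\mathcal P_L$ are singletons, so the two codes are equal exactly when $u=v$.

Suppose $u\ne v$. The code is prefix-free, so the first difference lies inside the first codewords that differ. Thus $i$ is the first level at which $u$ and $v$ are in different clusters of round $s$. By Lemma 8(1), they are roommates at level $i-1$. One of them is safe at the end of round $s$, so by Lemma 8(2) they are separated at level $i$. By Lemma 5, the answer has additive error at most
$$2t+2\delta=2\delta\log(k\log\log n)+O(\delta).$$

We may assume $\delta\le n$, so the first two parts of a label have $O(\log^2n)$ bits. The third part has $6L$ bits per round, hence $O(n^{1/k}\log^2n)$ bits in total. The decoder reads a constant number of fields of $O(\log n)$ bits and performs a constant number of word operations.

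The values $\lambda_i(u)$ and the graphs $\Gamma_i$ are computed from the distance matrix. Split uses only breadth-first searches and the test (3). We may assume $k\le\lceil\log n\rceil$, since a larger $k$ only weakens the statement, and raising (3) to the power $2k$ makes it a comparison of integers with $O(\log^2 n)$ bits. The encoding therefore takes polynomial time. ∎

## 7. Routing labeling schemes for hyperbolic graphs

We take $k=\lceil\log n\rceil$ and keep the rounds of Section 6. To turn the estimate of Lemma 5 into a route, we show that the centroids of all vertices of a cluster lie close to one path.

Let $1\le i\le L$, and let $S\in\mathcal P_{i-1}$ have at least two vertices. Choose $z=z(S)\in S$ maximizing $\lambda_i$. For $u\in S$, put
$$j_i(u)=\max\{0,\lfloor\lambda_i(u)-\delta\rfloor\}.$$

**Lemma 9.** *For every $u\in S$, the vertices $u[j_i(u)]$ and $z[j_i(u)]$ exist and are at distance at most $4\delta$.*

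*Proof.* If $u\ne z$, then $u$ and $z$ are roommates at level $i-1$. Lemma 4 gives
$$(u|z)\ge\mu_i(u,z)-\delta=\lambda_i(u)-\delta.$$
The inequality $(u|z)\ge\lambda_i(u)-\delta$ also holds for $u=z$. Since products are nonnegative, $j_i(u)\le(u|z)$, and Lemma 2 applies. ∎

Fix a shortest path between these two vertices and call it the *bridge* of $u$ for $S$.

To descend in $T$, we use the usual heavy-child method [8, 18]. Every vertex stores its depth, the port to its parent, and the port to a child with the most descendants. Call an edge to any other child *light*. A path from the root contains at most $\log n$ light edges. The *address* $A(y)$ lists the depth and the downward port of the upper end of each light edge between $o$ and $y$. It has $O(\log^2n)$ bits, and it lets any proper ancestor of $y$ select the port towards $y$.

*Proof of Theorem 1.2.* The routing label of $u$ contains:

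1. its distance label, its two tree ports, and $A(u)$;
2. for every round $s\le s(u)$ and every nonsingleton cluster $S\ni u$ of that round, the ports along the bridge of $u$ for $S$, in both directions;
3. for every nonsingleton cluster $S\ni u$ of its home round, the address $A(z(S))$.

Here clusters at different levels are counted separately. There are $O(\log^2n)$ bridges of $O(\delta\log n)$ bits each, and $O(\log n)$ addresses. So the label has $O(\delta\log^3n)$ bits.

Let $u\ne v$. The source $u$ computes $s$ and $i$ as in Algorithm 2. Let $S$ be the cluster of level $i-1$ in round $s$ that contains $u$ and $v$, and put $z=z(S)$. The two labels contain the bridges of $u$ and $v$ for $S$. One of them also contains $A(z)$, because $s$ is the home round of $u$ or of $v$. The message moves in five phases:

1. up the tree from $u$ to $u[j_i(u)]$;
2. along the bridge of $u$ to $z[j_i(u)]$;
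3. up or down the tree to $z[j_i(v)]$;
4. backwards along the bridge of $v$ to $v[j_i(v)]$;
5. down the tree to $v$.

The header holds the two bridges, $A(z)$, $A(v)$, the depths $j_i(u),j_i(v),h(v)$, the current phase, and the position on the current bridge. This takes $O(\delta\log n+\log^2n)$ bits.

The length of the route is at most
$$\bigl(h(u)-j_i(u)\bigr)+4\delta+|j_i(u)-j_i(v)|+4\delta+\bigl(h(v)-j_i(v)\bigr),$$
which equals $h(u)+h(v)-2\min\{j_i(u),j_i(v)\}+8\delta$. The minimum is at least $\mu_i(u,v)-\delta-\frac12$. Since $u$ and $v$ are separated at level $i$, we also have $\mu_i(u,v)\ge(u|v)-t$. The route therefore has length at most $d(u,v)+2t+10\delta+1$. ∎

**Corollary 1.** *Every $\delta$-hyperbolic graph on $n$ vertices has a spanning subgraph with $O(\delta n\log n)$ edges that preserves all distances up to an additive error of $(2+o(1))\,\delta\log\log n$.*

*Proof.* Take $T$ together with all bridges. This subgraph contains every route above. Since $n^{1/k}\le2$, Lemma 8(3) gives $|U_{s+1}|\le\frac34|U_s|$, and so $\sum_s|U_s|\le4n$. There are thus at most $4nL$ bridges, each with at most $4\delta$ edges. ∎

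## 8. The lower bound

We use two published facts.

**Fact A** (Berestovskii; see [3, II.1.15 and II.3.14]). Let $Y$ be a connected metric graph with no cycle shorter than $2\pi$. Take $Y\times[0,\infty)$, collapse $Y\times\{0\}$ to a point called the apex, and define distances by
$$\cosh d\bigl((y,p),(y',p')\bigr)=\cosh p\cosh p'-\sinh p\sinh p'\cos\min\{\pi,d_Y(y,y')\}.$$
This *hyperbolic cone* over $Y$ is a CAT$(-1)$ space. In particular, it is geodesic and its balls are convex.

**Fact B** (Nica and Špakula [15]). Every CAT$(-1)$ space satisfies the four-point condition with $\delta=\ln2$.

We also need dense graphs of large girth. The following form of the Erdős–Sachs bound [9] is proved in the appendix.

**Lemma 10.** *For integers $D\ge3$ and $g\ge4$, there is a connected graph with $N=2D^g$ vertices, girth greater than $g$, and between $ND/4$ and $ND$ edges.*

The next lemma turns a truncated cone into an unweighted graph, at a small cost in hyperbolicity.

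**Lemma 11.** *Let $\delta\ge1$ and $g\ge4$. Let $Y$ be a connected graph with $M\ge1$ edges and girth greater than $g$. There is a $\delta$-hyperbolic graph $G_Y$ with $O(M\delta^4\log^5g)$ vertices, and a map $y\mapsto\hat y$ from the vertices of $Y$ to those of $G_Y$, such that:*

1. *if $xy$ is an edge of $Y$, then $d(\hat x,\hat y)\le5\delta$;*
2. *if $x$ and $y$ are at distance at least $g$ in $Y$, then $d(\hat x,\hat y)\ge(2\delta-1)\log g-1$.*

*Proof.* Put
$$\rho=\ln g,\qquad\gamma=\frac1{4\log g},\qquad\Lambda=\frac{2\delta-1-2\gamma}{2\ln2},\qquad\eta=\frac{\gamma}{2\Lambda\rho}.$$
Give each edge of $Y$ length $2\pi/g$, so that Fact A applies. Let $X$ be the closed ball of radius $\rho$ around the apex of the cone, with all distances multiplied by $\Lambda$. The space $X$ is geodesic and has diameter at most $2\Lambda\rho$. By Fact B, it satisfies the four-point condition with constant $\Lambda\ln2$. Put $\hat y=(y,\rho)$.

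Before scaling, $X$ is a union of $M$ sectors of the hyperbolic plane. Each has radius $\rho$ and outer arc length $(2\pi/g)\sinh\rho\le\pi$. Placing a polar grid in each sector gives a set $P\subset X$ that contains every $\hat y$, is within distance $\eta/2$ of every point of $X$, and has size
$$O(M\rho\Lambda^2/\eta^2)=O(M\delta^4\log^5g).$$
Let $G_Y$ have vertex set $P$, with two points adjacent when their distance $d_X$ in $X$ is at most $1+\eta$.

We claim that for all $p,p'\in P$, the graph distance $d$ satisfies
$$d_X(p,p')-\gamma\le d(p,p')<d_X(p,p')+1. \tag{4}$$
For the upper bound, cut a geodesic into $\lceil d_X(p,p')\rceil$ pieces of length at most $1$, and move each cut point to a nearest point of $P$. Consecutive points are then equal or adjacent. For the lower bound,
$$d(p,p')\ge\frac{d_X(p,p')}{1+\eta}\ge d_X(p,p')-2\Lambda\rho\eta=d_X(p,p')-\gamma.$$

Take four vertices of $G_Y$, with distance sums $\sigma_1,\sigma_2,\sigma_3$ listed in any order. The four-point condition in $X$ and (4) give
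$$\sigma_1<\max\{\sigma_2,\sigma_3\}+2\gamma+2\Lambda\ln2+2=\max\{\sigma_2,\sigma_3\}+2\delta+1.$$
The sums and $2\delta$ are integers, so $\sigma_1\le\max\{\sigma_2,\sigma_3\}+2\delta$. Hence $G_Y$ is $\delta$-hyperbolic.

If $xy$ is an edge, the formula of Fact A gives
$$\sinh\frac{d_X(\hat x,\hat y)}{2\Lambda}=\sinh\rho\,\sin\frac\pi g\le\frac\pi2.$$
Thus $d_X(\hat x,\hat y)<3\Lambda$, and (4) gives $d(\hat x,\hat y)<3\Lambda+1\le5\delta$.

If $x$ and $y$ are at least $g$ edges apart, their distance in the metric graph exceeds $\pi$. Then
$$d_X(\hat x,\hat y)=2\Lambda\rho=(2\delta-1)\log g-\tfrac12,$$
and (4) gives the second assertion. ∎

*Proof of Theorem 1.3.* Put $\kappa=\log n/\log2\ell$. We may assume that $\kappa$ exceeds a large absolute constant, since otherwise the bound is trivial. Let
$$D=4\ell+8,\qquad g=\lfloor\kappa/8\rfloor-1.$$
Then $g\ge\max\{4,\kappa/16\}$. Since $D\le(2\ell)^4$, we also have $D^{g+1}\le\sqrt n$.

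Let $H$ be the graph of Lemma 10, on $N$ vertices, and fix a spanning tree of $H$. More than $N(\ell+1)$ edges of $H$ lie outside this tree. So more than $2^{N(\ell+1)}$ subgraphs $Y$ of $H$ contain the tree. Each has at most $ND\le2\sqrt n$ edges.

Because $\delta\le n^{1/10}$, each graph $G_Y$ has $O(n^{9/10}(\log\log n)^5)$ vertices. This is at most $n$, as $n\ge2^\kappa$ is large. Add pendant vertices until $G_Y$ has exactly $n$ vertices. This changes neither the old distances nor the hyperbolicity.

There are fewer than $2^{N(\ell+1)}$ ways to give labels of at most $\ell$ bits to the $N$ vertices $\hat y$. Hence two distinct subgraphs $Y,Y'$ produce the same labels on all these vertices. Without loss of generality, some edge $xy$ belongs to $Y$ but not to $Y'$. Since $H$ has girth greater than $g$, the distance between $x$ and $y$ in $Y'$ is at least $g$.

Let $r$ be the additive error of the scheme. The decoder gives the same answer for $\hat x,\hat y$ in $G_Y$ and in $G_{Y'}$. By Lemma 11, this answer is at most $5\delta+r$ and at least $(2\delta-1)\log g-1$. Therefore
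$$r\ge(2\delta-1)\log g-5\delta-1\ge(2\delta-1)\log\kappa-O(\delta).\qquad∎$$

## 9. Conclusion

For $1\le\delta\le n^{1/10}$, the best additive error of polylogarithmic distance labels on $\delta$-hyperbolic graphs is $\Theta(\delta\log\log n)$. It is attained with labels of the same size as for trees, and with constant decoding time. The scheme stores one list of centroid depths per vertex and uses the hierarchies only to decide which entry of this list to read.

Our bounds determine the leading coefficient only to within $1$. The loss occurs in Lemma 11, where distances are rounded to integers.

**Question 1.** For fixed $\delta$, where between $2\delta-1$ and $2\delta$ does the optimal coefficient of $\log\log n$ lie? In particular, do $\frac12$-hyperbolic graphs have polylogarithmic labels with constant additive error?

Our encoding uses the distance matrix, while the approximating tree of [5] is built in linear time.

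**Question 2.** Can the labels of Theorem 1.1 be computed in near-linear time?

Finally, our routing labels are longer than those of [5] by a factor of $\log n$, and Theorem 1.3 applies to distance queries only.

**Question 3.** Is additive error $\Omega(\delta\log\log n)$ also necessary for routing with polylogarithmic labels?

## 10. Glossary

| Notion | Definition |
|---|---|
| $h(u)$, $u[j]$ | Depth of $u$; its ancestor of depth $j$ in $T$ |
| Product $(u\vert v)$ | $\frac12(h(u)+h(v)-d(u,v))$ |
| $\lambda_i(u)$ | The $2^{L-i}$-th largest product of $u$ with a vertex |
| $\mu_i(u,v)$ | $\min\{\lambda_i(u),\lambda_i(v)\}$ |
| Centroid of $u$ at level $i$ | $u[\lfloor\lambda_i(u)\rfloor]$ |
| Fiber $F_i(u)$ | The vertices whose product with $u$ exceeds $\lambda_i(u)$ |
| Separated pair | $(u\vert v)\le\mu_i(u,v)+t$ |
| $\Gamma_i$ | The graph of attached (not separated) pairs at level $i$ |
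| Roommates | $(u\vert v)>\max\{\lambda_i(u),\lambda_i(v)\}+\delta$ |
| Home round $s(u)$ | The round at the end of which $u$ is safe |

## Appendix. Proofs of the classical lemmas

*Proof of Lemma 1.* We use induction on $a$. The case $p=1$ is trivial. Otherwise, split the sequence at $x_{\lceil p/2\rceil}$. Each part has between $1$ and $2^{a-1}$ consecutive pairs. Apply the induction hypothesis to both parts, and then apply (1) to $x_0,x_{\lceil p/2\rceil},x_p$. ∎

*Proof of Lemma 2.* Since $T$ is a breadth-first search tree, $(u[j]\,|\,u)=(z\,|\,z[j])=j$. Lemma 1, applied with $a=2$ to the sequence $u[j],u,z,z[j]$, gives $(u[j]\,|\,z[j])\ge j-2\delta$. Hence
$$d(u[j],z[j])=2j-2(u[j]\,|\,z[j])\le4\delta.\qquad∎$$

*Proof of Lemma 10.* Take a possibly disconnected graph on $N=2D^g$ vertices that is edge-maximal subject to having maximum degree at most $D$ and girth greater than $g$. Any two vertices of degree less than $D$ are at distance at most $g-1$, since otherwise we could join them. So there are at most
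$$1+D+\dots+D^{g-1}\le D^g=N/2$$
such vertices. The graph therefore has between $ND/4$ and $ND/2$ edges. Connecting its components by fewer than $N$ further edges creates no cycle and leaves at most $ND$ edges. ∎
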